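\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{theorem*}{Theorem}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}

\title{Simple and Tight Bounds for Unbounded Error Correcting Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
An unbounded code protects a stream that may be cut off at any moment. It has rate~$R$ and distance~$\eps$ if, for all large~$j$, messages that differ within their first~$Rj$ bits have encodings that differ in at least~$\eps j$ of their first~$j$ bits. Efremenko and Zamir introduced these codes and proved that the smallest possible value of~$1-R$ lies between~$\Omega(\sqrt{\eps})$ and~$O(\sqrt{\eps\log\log(1/\eps)})$.

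We give a short, self-contained proof of their theorem, which also strengthens both of its parts:
\begin{itemize}
\item The bound~$R<1-\Omega(\sqrt{\eps})$ follows from the chain rule for entropy. No isoperimetric inequality is needed, and the argument works over every finite alphabet.
\item One greedy step, applied along dyadic intervals, leads to binary codes with~$R>1-O(\sqrt{\eps})$.
\end{itemize}
The optimal rate is therefore~$1-\Theta(\sqrt{\eps})$, which answers the main question left open in their paper.
\end{abstract}

\section{Introduction}\label{sec:intro}

A block code promises nothing until its last symbol arrives. If the sender cannot tell when the connection will end, we would rather have every long prefix of the transmission protect almost as long a prefix of the message. Efremenko and Zamir~\cite{EZ} formalized this as follows. Below, $x[:i]$ consists of the first~$i$ symbols of~$x$, $d_H$ is the Hamming distance, and~$0<R\le 1$.

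\begin{definition*}[Unbounded codes~\cite{EZ}]
A map~$C:\F^{\N}\to\F^{\N}$ is an \emph{$(R,\eps)$-unbounded code} if for some~$k_0$, for all integers~$i\ge k_0$ and~$j\ge i/R$, and for all messages~$x,y$,
\[
x[:i]\ne y[:i]\quad\Longrightarrow\quad d_H\big(C(x)[:j],\,C(y)[:j]\big)\ge \eps j .
\]
\end{definition*}

\paragraph{Rate-Distance Tradeoff:}
The main theorem of~\cite{EZ} says that for small~$\eps$, rate $1-O(\sqrt{\eps\log\log(1/\eps)})$ is achievable, while every code has rate~$1-\Omega(\sqrt{\eps})$. We prove it in the following stronger form.

\begin{theorem*}
Let~$0<\eps\le 10^{-4}$. Some~$(R,\eps)$-unbounded code has~$R>1-56\sqrt{\eps}$, and every~$(R,\eps)$-unbounded code has~$R<1-\frac15\sqrt{\eps}$.
\end{theorem*}

\paragraph{A Simpler Upper Bound:}
The proof in~\cite{EZ} goes from Harper's isoperimetric inequality to a bound on \emph{subset codes} (families of sets that are far from one another), then to three statements about ``heavy'' message prefixes, and then to an entropy estimate that is summed along a geometric sequence. We replace all of this by two applications of the chain rule.

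\paragraph{A Simpler Construction:}
The code of~\cite{EZ} divides the message into blocks and sub-blocks, routes them to the protected and unprotected inputs of subset codes, and balances the sizes using second-order estimates of the binary entropy function. We ignore the message at first. We thin out the cube greedily, sort the surviving words, and let the message specify a position in the sorted list. The losses are bounded by convergent series, which is why the~$\log\log(1/\eps)$ factor disappears.

\subsection{Connections to Prior Works}
The closest work is~\cite{EZ}, and we know of no other proof of its main theorem. We use none of its statements, but we keep three of its ideas: adding up redundancy over disjoint windows, cutting separated sets out of Hamming balls greedily, and periodically sending a checksum of the entire past. In particular, Lemma~\ref{lem:carve} is a variant of their greedy subset code that works inside an arbitrary set. Their separate theorems on linear codes and on random noise are not treated here.

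The other ingredients also have a history. Protecting some information better than the rest is the subject of superposition coding~\cite{Cover72} and unequal error protection~\cite{BZZPP}. Keeping a ball and discarding a shell around it is the familiar ball-carving method for graphs, see~\cite{Awerbuch,LS}. Our dyadic intervals are those of a Fenwick tree~\cite{Fenwick}. Encoding by position in a list is enumerative coding~\cite{Cover73}, and leaving slack so that prefixes can be decoded is in the spirit of G\'acs~\cite{Gacs}. Hashing by a graph coloring goes back to Witsenhausen~\cite{Wit}. The upper bound combines the puncturing idea of Singleton~\cite{Singleton} with the usual proof of Han's inequality~\cite{Han}.

\subsection{Organization of the Paper}
Section~\ref{sec:overview} explains the ideas and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:subset} contains the greedy step. The two parts of the theorem are proved in Sections~\ref{sec:upper} and~\ref{sec:const}, which are independent of each other. Section~\ref{sec:open} lists the remaining questions.

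\section{Overview}\label{sec:overview}
Both proofs look at about~$q^2d$ code bits, cut into~$q$ windows of length~$s=qd$. Here~$d$ is roughly the required distance and~$q\approx1/\sqrt{\eps}$. The claim is that the decoded message must lag behind the codeword by~$\Omega(s)$ bits, and that a lag of~$O(s)$ is enough.

\subsection{Construction}
We look for a dense set of words which, at every time~$j$, falls apart into small clusters whose~$j$-prefixes are more than~$d$ apart. On an interval of~$2^t$ windows, we can confine each cluster to a ball of radius~$s/2^t$. This costs~$O((t+1)d)$ bits of redundancy and leaves~$O((t+1)s/2^t)$ bits undetermined. There are at most~$q/2^t$ dyadic intervals of this length to pay for, and the binary decomposition of a prefix uses at most one of them. So the redundancy and the number of undetermined bits are both~$O(s)\cdot\sum_t (t+1)2^{-t}=O(s)$. Sorting the words by cluster gives a finite code with lag~$O(s)$, and we concatenate such codes of doubling lengths.

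\subsection{Rate Upper Bound}
Suppose the lag is at most~$\Delta$. Given the decodable part of the message, a codeword prefix then has entropy at most~$\Delta$. That part remains decodable when~$d$ bits are erased. It follows that one of the~$q$ blocks of length~$d$ in each window can be predicted from the rest of the prefix, up to~$\Delta/q$ bits. These~$q$ blocks occupy~$s$ positions but carry at most~$\Delta$ bits, so~$s-\Delta\le\Delta$.

\section{Preliminaries}\label{sec:prelim}
We write~$[n]=\{1,\dots,n\}$, and~$w_I$ for the restriction of a word~$w$ to a set~$I$ of coordinates. Shannon entropy in bits is denoted by~$H$. For real~$r>0$, let~$V(m,r)=\sum_{0\le k\le r}\binom mk$ be the size of a ball of radius~$r$ in~$\F^m$. We need two standard estimates:
\begin{align}
V(m,r)&\le (em/r)^r &&\text{for } r\le m,\label{eq:vol}\\
V(m,r+d)&\le (1+m/r)^d\,V(m,r) &&\text{for } d\in\N.\label{eq:growth}
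\end{align}
The first holds because~$(r/m)^rV(m,r)\le(1+r/m)^m\le e^r$. For the second, $k=\lfloor r\rfloor$ satisfies $\binom m{k+1}\le\frac mr\binom mk$. This gives the case~$d=1$, and iterating gives the rest.

\section{Subset Codes Inside a Given Set}\label{sec:subset}
Every set of words has a large subset that splits into small, well-separated parts.

\begin{lemma}\label{lem:carve}
Let~$A\subseteq\F^n$, let~$I\subseteq[n]$ have size~$m$, and let~$r>0$ and~$d\in\N$. There is a subset of~$A$ of size at least~$(1+m/r)^{-d}|A|$ with a partition into parts such that:
\begin{enumerate}
\item[(a)] the restrictions to~$I$ of the words in any one part lie in a ball of radius~$r$;
\item[(b)] words~$w,w'$ in different parts satisfy~$d_H(w_I,w'_I)>d$.
\end{enumerate}
\end{lemma}
\begin{proof}
For~$z\in\F^I$ let~$A(z,r)=\{w\in A: d_H(w_I,z)\le r\}$. For every radius~$r$ we have $\sum_z|A(z,r)|=|A|\,V(m,r)$. So if~$A$ is nonempty, then by~\eqref{eq:growth} some~$z$ satisfies
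\[
|A(z,r)|\ \ge\ (1+m/r)^{-d}\,|A(z,r+d)|\ >\ 0 .
\]
Make~$A(z,r)$ a part, remove all of~$A(z,r+d)$ from~$A$, and repeat until~$A$ is empty. Each part contains at least a~$(1+m/r)^{-d}$ fraction of the words removed in its round. Words of later parts are at distance more than~$r+d$ from~$z$ on~$I$, so~(b) follows from the triangle inequality.
\end{proof}

\section{Upper Bound}\label{sec:upper}

\begin{theorem}\label{thm:upper}
If an~$(R,\eps)$-unbounded code exists, then~$R\le1-\frac1{4q}$ for every integer~$q>1/\sqrt{\eps}$.
\end{theorem}

For~$\eps\le10^{-4}$, the choice~$q=\lfloor1/\sqrt\eps\rfloor+1\le1.01/\sqrt{\eps}$ gives~$R<1-\frac15\sqrt\eps$.

\begin{proof}
Let~$C$ be the code and let~$d$ be a large integer. Set~$n=2q^2d$ and~$\Delta=(1-R)n+1$. Let the message~$x$ consist of~$n$ uniformly random bits followed by zeros, and put~$X=C(x)[:n]$. Cut the second half of~$[n]$ into~$q$ consecutive \emph{windows}, each made of~$q$ consecutive \emph{blocks} of length~$d$.

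Fix a window, let~$j$ be its last position, and let~$M=x[:\lfloor Rj\rfloor]$. We have~$\lfloor Rj\rfloor\ge k_0$ since~$d$ is large, and~$\eps j>\eps q^2d>d$. Hence~$X_{[j]\setminus B}$ determines~$M$ for every block~$B$ of the window. Write~$X_{<B}$ for all the bits of~$X$ before~$B$. Summing over the blocks of the window,
\begin{align*}
\sum_B H\big(X_B\mid X_{[j]\setminus B}\big)
&=\sum_B H\big(X_B\mid X_{[j]\setminus B},M\big)
\le\sum_B H\big(X_B\mid X_{<B},M\big)\\
&\le H\big(X_{[j]}\mid M\big)
=H\big(X_{[j]}\big)-H(M)\le j-\lfloor Rj\rfloor\le\Delta .
\end{align*}
So we can mark one block~$B$ in each window with~$H(X_B\mid X_{[j]\setminus B})\le\Delta/q$.

Now reveal the~$n-qd$ unmarked bits of~$X$, and then the marked blocks from left to right. When a marked block is reached, all other bits up to the end of its window are known, so it adds at most~$\Delta/q$ to the entropy. Since~$X$ determines~$x[:\lfloor Rn\rfloor]$,
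\[
n-\Delta\ \le\ \lfloor Rn\rfloor\ \le\ H(X)\ \le\ n-qd+\Delta .
\]
Thus~$(1-R)n+1=\Delta\ge qd/2=n/(4q)$. Divide by~$n$ and let~$d\to\infty$.
\end{proof}

\section{Construction}\label{sec:const}

\begin{theorem}\label{thm:const}
For every integer~$q\ge28$ there is a~$\big(1-\frac{27}q,\frac1{4q^2}\big)$-unbounded code.
\end{theorem}

For~$\eps\le10^{-4}$, the choice~$q=\lfloor1/(2\sqrt\eps)\rfloor\ge0.49/\sqrt\eps$ gives distance at least~$\eps$ and rate above~$1-56\sqrt\eps$. Together with Theorem~\ref{thm:upper}, this proves the theorem stated in the introduction.

We first build a finite code. Fix~$q\ge 28$ and an integer~$d\ge1$, and set~$s=qd$ and~$n=qs$.

\begin{definition}
Given~$W\subseteq\F^n$ and~$j\in[n]$, join two words~$w,w'\in W$ whenever~$d_H(w[:j],w'[:j])\le d$. The connected components of this graph are the \emph{$j$-clusters} of~$W$.
\end{definition}

\begin{lemma}\label{lem:clusters}
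There is a set~$W\subseteq\F^n$ of size at least~$2^{n-3s}$ in which, for every~$j\in[n]$, each~$j$-cluster has size at most~$2^{n-j+8s}$.
\end{lemma}
\begin{proof}
For~$a\in[q]$, let~$2^{t(a)}$ be the largest power of two dividing~$a$, and let~$I_a$ consist of the last~$2^{t(a)}s$ elements of~$[as]$. Start with~$\F^n$. For~$a=1,\dots,q$, shrink the current set by Lemma~\ref{lem:carve} with~$I=I_a$ and~$r=s/2^{t(a)}$, so that~$m/r=4^{t(a)}$. Let~$W$ be the final set.

Step~$a$ keeps a fraction at least~$(1+4^{t(a)})^{-d}\ge2^{-(1+2t(a))d}$ of the words. Since $\sum_{a\le q}t(a)=\sum_{t\ge1}\lfloor q/2^t\rfloor\le q$, we get~$|W|\ge2^{n-3qd}=2^{n-3s}$.

Let~$K$ be a~$j$-cluster and let~$a=\lfloor j/s\rfloor$. For~$b\in[a]$ we have~$I_b\subseteq[j]$, so by property~(b) adjacent words of~$K$ lie in the same part of step~$b$. Hence all of~$K$ lies in one part. By property~(a) and~\eqref{eq:vol}, the words of~$K$ have at most~$(e4^t)^{s/2^t}$ different restrictions to~$I_b$, where~$t=t(b)$.

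Repeatedly deleting the lowest~$1$ in the binary expansion of~$a$ partitions~$[as]$ into intervals~$I_b$ with distinct values of~$t(b)$; for example,~$[13s]=I_{13}\cup I_{12}\cup I_8$. The number of restrictions of~$K$ to~$[as]$ is therefore at most
\[
\prod_{t\ge0}(e4^t)^{s/2^t}=(16e^2)^s<2^{7s},
\]
where we used~$\sum_{t\ge0}2^{-t}=\sum_{t\ge0}t2^{-t}=2$. Only~$n-as\le n-j+s$ coordinates remain, so~$|K|\le2^{n-j+8s}$.
\end{proof}

\begin{lemma}\label{lem:finite}
There is a map~$E:\F^{n-12s}\to\F^n$ such that whenever~$x$ and~$y$ first differ at position~$i$,
\[
d_H\big(E(x)[:i+12s],\,E(y)[:i+12s]\big)>d .
\]
\end{lemma}
\begin{proof}
Take~$W$ from Lemma~\ref{lem:clusters}. Each~$(j+1)$-cluster is contained in a~$j$-cluster. So if we sort~$W$ by~$1$-cluster, break ties by~$2$-cluster, and so on, we obtain a list in which every cluster is contiguous. Let~$E(x)$ be the word of this list whose index, counting from~$0$, is the integer
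\[
\rho(x)=2^{n-4s}\sum_{\ell=1}^{n-12s}x[\ell]\,(n-\ell+2)\,2^{-\ell}.
\]
This is a binary expansion with weights enlarged to leave gaps. The weights telescope:
\begin{equation}\label{eq:tail}
\sum_{\ell=i+1}^{n}(n-\ell+2)\,2^{-\ell}=(n-i)\,2^{-i}\qquad(0\le i\le n).
\end{equation}
Since~$n\le s^2\le2^s$, the case~$i=0$ gives~$\rho(x)<n2^{n-4s}\le|W|$, so~$E$ is well defined. If~$x$ and~$y$ first differ at position~$i$, then by~\eqref{eq:tail},
\[
|\rho(x)-\rho(y)|\ \ge\ 2^{n-4s}\big((n-i+2)-(n-i)\big)2^{-i}\ >\ 2^{n-(i+12s)+8s}.
\]
Thus~$E(x)$ and~$E(y)$ are too far apart in the list to lie in the same~$(i+12s)$-cluster. In particular they are not adjacent in the corresponding graph, which is the claim.
\end{proof}

It remains to concatenate these codes. Each one also carries a hash of everything sent before it, so that the distance caused by an old disagreement keeps growing.

\begin{proof}[Proof of Theorem~\ref{thm:const}]
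For~$k\ge0$ let~$d_k=2^k$, $s_k=qd_k$ and~$n_k=q^2d_k$, and let~$E_k$ be the map of Lemma~\ref{lem:finite} for these parameters. By~\eqref{eq:vol}, $V(n_k,d_k)\le(eq^2)^{d_k}\le2^{s_k}$. Greedy coloring therefore gives a map $h_k:\F^{n_k}\to\F^{s_k}$ that takes different values on any two distinct words at distance at most~$d_k$.

Cut the message~$x$ into consecutive chunks~$x^{(0)},x^{(1)},\dots$, where~$x^{(k)}$ has length~$n_k-13s_k$. With~$\|$ denoting concatenation, define words~$c_k(x)$ of length~$n_k$ by
\[
c_0(x)=0^{n_0},\qquad c_{k+1}(x)=c_k(x)\ \|\ E_k\big(h_k(c_k(x))\,\|\,x^{(k)}\big).
\]
Let~$C(x)$ be the infinite word extending all of them. Put~$R=1-27/q$, and suppose that~$i\ge q^3$, $j\ge i/R$ and~$x[:i]\ne y[:i]$. Writing~$D(\ell)=d_H(C(x)[:\ell],C(y)[:\ell])$, we must show that~$D(j)\ge j/(4q^2)$.

\emph{The codewords separate by time~$j$.} Say that~$x$ and~$y$ first differ at bit~$u$ of chunk~$k$. Then~$c_k(x)=c_k(y)$, and the two inputs to~$E_k$ first differ at position~$s_k+u$. Lemma~\ref{lem:finite} gives
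\[
D(j_0)>d_k,\qquad\text{where } j_0=n_k+u+13s_k\le n_{k+1}.
\]
The earlier chunks have total length at least~$n_k-q^2-13s_k$, so~$i+q^2\ge j_0-26s_k$. Using~$j\ge q^3$ and~$s_k\le j_0/q$, we get
\[
\Big(1-\frac{26}q\Big)j\ =\ Rj+\frac jq\ \ge\ i+q^2\ \ge\ \Big(1-\frac{26}q\Big)j_0 .
\]
Hence~$j\ge j_0$ and~$D(j)>d_k$.

\emph{The distance keeps growing.} For every~$m>k$, the words~$c_m(x)$ and~$c_m(y)$ are distinct. Either their distance already exceeds~$d_m$, or their hashes differ and the two outputs of~$E_m$ are at distance more than~$d_m$. In both cases~$D(n_{m+1})>d_m$.

Finally, take the least~$m\ge k$ with~$j\le n_{m+2}$. Either~$m=k$ or~$j>n_{m+1}$, and in both cases
\[
D(j)>d_m=\frac{n_{m+2}}{4q^2}\ge\frac j{4q^2}.\qedhere
\]
\end{proof}

\section{Summary and Open Problems}\label{sec:open}
Binary unbounded codes of distance~$\eps$ have optimal rate~$1-\Theta(\sqrt\eps)$, and both directions have elementary proofs. We made no attempt to optimize the constants. Does the optimal value of~$(1-R)/\sqrt\eps$ converge as~$\eps\to0$, and to what? Our construction relies on exhaustive search, so it leaves open the questions of~\cite{EZ} about explicit codes and efficient algorithms.

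\subsection{Alphabet Size}
Suppose that messages and codewords are both written over a finite alphabet~$\Sigma$ with~$|\Sigma|\ge2$. The proof of Theorem~\ref{thm:upper} is unchanged once entropy is measured in base~$|\Sigma|$. So~$R\le1-\Omega(\sqrt\eps)$ holds with an absolute constant, even if the alphabet grows as~$\eps\to0$. In~\cite{EZ}, an alphabet-independent bound was given only for linear codes.

\begin{thebibliography}{BZZ+79}

\bibitem[Awe85]{Awerbuch}
B.~Awerbuch. Complexity of network synchronization. \emph{Journal of the ACM}, 32(4):804--823, 1985.

\bibitem[BZZ+79]{BZZPP}
L.~A. Bassalygo, V.~A. Zinov'ev, V.~V. Zyablov, M.~S. Pinsker, and G.~Sh. Poltyrev. Bounds for codes with unequal protection of two sets of messages. \emph{Problems of Information Transmission}, 15(3):190--197, 1979.

\bibitem[Cov72]{Cover72}
T.~M. Cover. Broadcast channels. \emph{IEEE Transactions on Information Theory}, 18(1):2--14, 1972.

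\bibitem[Cov73]{Cover73}
T.~M. Cover. Enumerative source encoding. \emph{IEEE Transactions on Information Theory}, 19(1):73--77, 1973.

\bibitem[EZ24]{EZ}
K.~Efremenko and O.~Zamir. Unbounded error correcting codes. arXiv:2411.04803, 2024.

\bibitem[Fen94]{Fenwick}
P.~M. Fenwick. A new data structure for cumulative frequency tables. \emph{Software: Practice and Experience}, 24(3):327--336, 1994.

\bibitem[G\'ac86]{Gacs}
P.~G\'acs. Every sequence is reducible to a random one. \emph{Information and Control}, 70:186--192, 1986.

\bibitem[Han78]{Han}
T.~S. Han. Nonnegative entropy measures of multivariate symmetric correlations. \emph{Information and Control}, 36(2):133--156, 1978.

\bibitem[LS93]{LS}
N.~Linial and M.~Saks. Low diameter graph decompositions. \emph{Combinatorica}, 13(4):441--454, 1993.

\bibitem[Sin64]{Singleton}
R.~C. Singleton. Maximum distance $q$-nary codes. \emph{IEEE Transactions on Information Theory}, 10(2):116--118, 1964.

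\bibitem[Wit76]{Wit}
H.~S. Witsenhausen. The zero-error side information problem and chromatic numbers. \emph{IEEE Transactions on Information Theory}, 22(5):592--593, 1976.

\end{thebibliography}

\end{document}
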